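# The finite simple and quasisimple groups with perfect enhanced power graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The enhanced power graph of a finite group joins two elements when they generate a cyclic subgroup. Cameron asked for which groups this graph is perfect. We answer the question for all finite simple groups and all their covering groups. Exactly eight sporadic groups occur: the five Mathieu groups, $J_2$, $Suz$ and $Ru$. It follows that any finite group with perfect enhanced power graph has at most two components, each from an explicit list.

## 1. Introduction

All groups are finite. The *enhanced power graph* $\mathcal E(G)$ has vertex set $G$, and distinct $x,y$ are adjacent if $\langle x,y\rangle$ is cyclic. A graph is *perfect* if the chromatic number of every induced subgraph equals its clique number.

The ordinary power graph is always perfect, and Cameron and Phan [8] proved that $\mathcal E(G)$ itself has equal chromatic and clique numbers. But $\mathcal E(G)$ need not be perfect. The problem of deciding when it is was posed in [7, Question 14] and [14, Problem 2.6]. The best previous results are the following.

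* A nilpotent group has perfect enhanced power graph exactly when it has at most two non-cyclic Sylow subgroups (Zahirović, Bošnjak and Madarász [19]). The same authors showed that the first imperfect symmetric and alternating cases are $S_8$ and $A_9$ [4].
* Bubboloni, Fumagalli and Praeger [6] proved that the nonabelian simple groups whose enhanced power graph is a cograph are $L_2(q)$, $Sz(q)$ and $L_3(4)$.
* Manna [13] proved that in the chordal case only $A_7$ has to be added.

Cographs and chordal graphs are special classes of perfect graphs. For the related difference graph, perfect and imperfect examples among simple groups appear in [3]. For the commuting graph, the perfect quasisimple cases were classified by Britnell and Gill [5]. We obtain the corresponding classification for $\mathcal E(G)$.

We use ATLAS notation [2]. For $\varepsilon=\pm1$, write $L_3^\varepsilon(q)$ for $L_3(q)$ or $U_3(q)$ respectively, and similarly $SL_3^\varepsilon(q)$. Here $q$ is a power of the prime $p$, and we put
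$$d=\gcd(3,q-\varepsilon),\qquad m=(q-\varepsilon)/d .$$

Let $N[x]$ be the closed neighbourhood of $x$ in $\mathcal E(G)$. Call an edge $xy$ *essential* if neither of $N[x]$, $N[y]$ contains the other, and let $\mathcal B(G)$ be the graph of essential edges. By [6, §4], $\mathcal E(G)$ is a cograph exactly when $\mathcal B(G)$ has no edges.

**Theorem A.** *For a nonabelian finite simple group $S$, the following are equivalent.*

1. *$\mathcal E(S)$ is perfect.*
2. *$\mathcal B(S)$ is bipartite.*
3. *$S$ is one of the following groups:*
   * *$L_2(q)$, $Sz(q)$ or ${}^2G_2(q)$;*
   * *$L_3^\varepsilon(q)$, where $m$ is $1$ or a prime power;*
   * *$A_7$, $A_8$, $L_4(3)$, $U_4(2)$, $U_4(3)$, $U_5(2)$, $G_2(3)$, $G_2(4)$ or ${}^2F_4(2)'$;*
   * *$M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $M_{24}$, $J_2$, $Suz$ or $Ru$.*

**Theorem B.** *Let $G$ be quasisimple. Then $\mathcal E(G)$ is perfect if and only if $G/Z(G)$ is listed in Theorem A and $G$ is none of*
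$$3.Suz,\qquad 6.Suz,\qquad SL_3^\varepsilon(q)\ \text{ with } d=3 \text{ and } m \text{ composite}.$$

A *component* of a group is a subnormal quasisimple subgroup.

**Corollary C.** *If $G$ is any finite group with $\mathcal E(G)$ perfect, then $G$ has at most two components, and each is one of the groups allowed by Theorem B. The bound is attained by $A_5\times A_5$.*

The proofs use the classification of finite simple groups, the Strong Perfect Graph Theorem [9], and a connectivity theorem of Watkins [17]. Class data, subgroups and Schur multipliers of individual groups are taken from [2]. No machine computation is needed.

## 2. Holes and essential edges

Write $x\sim y$ if $\langle x,y\rangle$ is cyclic, and write $x_r$ for the $r$-part of $x$. Then $x\sim y$ if and only if $x$ and $y$ commute and, for every prime $r$, one of $x_r,y_r$ is a power of the other. In particular, pairwise adjacent elements generate a cyclic group (see also [1]). For $H\le G$, the graph $\mathcal E(H)$ is an induced subgraph of $\mathcal E(G)$.

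A *hole* is an induced cycle of length at least $4$, and an *antihole* is the complement of a hole. As in [6], an element is *simplicial* if it lies in a unique maximal cyclic subgroup. We use four elementary facts.

* **(E1)** Every edge of a hole is essential.
* **(E2)** An edge that is essential in a subgroup is essential in $G$.
* **(E3)** If $xy$ is essential, then neither element is simplicial and neither is a power of the other.
* **(E4)** Suppose that $\langle x,y\rangle$ is cyclic of order $r^ks$, with $r\ne s$ primes, and that neither element is a power of the other. Then exactly one of $x,y$ is an $r$-element.

For (E3), note that $N[x]\subseteq N[y]$ if $x$ is simplicial or $y\in\langle x\rangle$. For (E4), the $r$-subgroups of $\langle x,y\rangle$ form a chain, and so do its other subgroups.

**Lemma 2.1.** *For every group $G$, the graph $\mathcal E(G)$ is perfect if and only if it has no odd hole. In particular, it is perfect if $\mathcal B(G)$ is bipartite.*

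*Proof.* By [9], a graph is perfect exactly when it has no odd hole and no odd antihole. An antihole of length $5$ is a hole. Let $x_0,\dots,x_{n-1}$ be an antihole with $n\ge7$, in which cyclically consecutive vertices are non-adjacent. Choose a generator $y$ of the cyclic group $\langle x_4,x_{n-1}\rangle$. Then $y$ is adjacent to $x_1,x_2$, but not to $x_0,x_3$. So $x_0,x_1,x_2,x_3,y$ induce a $5$-cycle. The last assertion follows from (E1). ∎

**Lemma 2.2.** *Suppose that $G$ satisfies the following conditions.*

* **(C1)** *The subgroups of prime order are coloured red and blue so that commuting subgroups of different orders have different colours.*
* **(C2)** *For distinct primes $r,s$, no subgroup of order $rs$ lies both in a cyclic subgroup of order $r^2s$ and in one of order $rs^2$.*

*Then the non-identity elements can be coloured so that adjacent elements have different colours unless one is a power of the other. An element $x$ of prime-power order receives the colour of the prime-order subgroup of $\langle x\rangle$. In particular, $\mathcal B(G)$ is bipartite.*

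*Proof.* By (C1), each element order has at most two prime divisors. For each cyclic subgroup $D$ of order $rs$, use (C2) to choose a prime-order subgroup $D^*<D$ that is a Sylow subgroup of every cyclic group containing $D$. Colour elements of prime-power order as stated. If $|x|$ has two prime divisors $r,s$, give $x$ the colour of $D^*$, where $D\le\langle x\rangle$ has order $rs$.

Let $x\sim y$, with neither a power of the other. Then $\langle x,y\rangle$ contains such a subgroup $D$ and equals $D^*\times R$, with $R$ of prime-power order. By (E4), we may assume that $D^*\le\langle x\rangle$ and $1\ne y\in R$. So $x$ has the colour of $D^*$, and $y$ has the other colour by (C1). ∎

## 3. The listed groups have bipartite $\mathcal B(S)$

### 3.1. The groups $L_2(q)$, $Sz(q)$ and $L_3(4)$

Distinct maximal cyclic subgroups of these groups meet in a $2$-group [6, Theorem B]. So every non-simplicial element is a $2$-element, and there are no essential edges by (E3). This includes both cases with $m=1$, since $L_3(2)\cong L_2(7)$.

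### 3.2. The Ree groups

The group ${}^2G_2(q)$, $q\ge27$, has the following properties [16]. It has no element of order $4$. An element of order divisible by $3$ has order $3$, $6$ or $9$. The centraliser of an element of prime order at least $5$ is cyclic or is $C_2^2\times C_{(q+1)/4}$.

Suppose that $xy$ is essential and that $|x|,|y|$ have the same parity. Then $x_2=y_2$. By (E3), the odd parts of $x$ and $y$ are non-trivial and have order prime to $3$. Hence $C_S(x)$ is abelian with a cyclic Hall $2'$-subgroup $T$. If $X$ is any cyclic subgroup containing $x$, then $XT$ is cyclic and contains $y$. Thus $N[x]\subseteq N[y]$, a contradiction. So the parity of the order gives a bipartition of $\mathcal B(S)$.

### 3.3. The groups $L_3^\varepsilon(q)$ with $m>1$ a power of a prime $r$

Let $\pi$ be the set of primes dividing $p(q-\varepsilon)$. We prove two statements, which are used again in §6.

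**(a)** *In $SL_3^\varepsilon(q)$ and in $S=L_3^\varepsilon(q)$, every non-simplicial element is a $\pi$-element.*

Let $g\in SL_3^\varepsilon(q)$ have prime order $s\notin\pi$. Its eigenvalues are permuted by $\lambda\mapsto\lambda^{\varepsilon q}$. If one were repeated, all would be fixed, and $s$ would divide $q-\varepsilon$. So the centraliser of $g$ is a maximal torus of order divisible by $s$. It is therefore one of the cyclic tori of order $q^2-1$ or $q^2+\varepsilon q+1$. As $s\nmid d$, it maps onto the centraliser of the image of $g$ in $S$. An element with cyclic centraliser is simplicial, and (a) follows.

**(b)** *If $x,y\in S$ are adjacent $\pi$-elements and neither is a power of the other, then exactly one is an $r$-element.*

Every element order of $S$ divides one of
$$(q^2+\varepsilon q+1)/d,\qquad m(q+\varepsilon),\qquad dm,\qquad pm,\qquad 4$$
(see [15]). The first number has no prime divisor in $\pi$. The only one dividing the second is $r$, because $r=2$ when $q$ is odd. Since $|\langle x,y\rangle|$ is not a prime power, it divides $dm$ or $pm$, and (E4) applies.

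By (a), (b) and (E3), the graph $\mathcal B(S)$ is bipartite.

### 3.4. The remaining groups

In $L_4(3)$, $U_4(3)$ and $G_2(3)$, every element order is $9$, $2^k$, or $2^ks$ with $s$ an odd prime. By (E4), exactly one end of each essential edge is a $2$-element.

The following table lists all pairs of classes that contain commuting elements of different prime orders. It is read from the power maps in [2]. The symbol 7 stands for both classes of elements of order $7$ in $M_{24}$. The row for $A_8$ is needed in §6.

| Group | Commuting pairs | Red classes |
|---|---|---|
| $A_8$ | 2A–3B, 2B–3A, 3A–5A | 2A, 3A |
| $M_{24}$ | 2A–3A, 2B–3B, 2B–5A, 2A–7, 3A–5A, 3B–7 | 2A, 3B, 5A |
| $Suz$ | 2A–3A, 2A–3B, 2B–3C, 2A–5A, 2B–5B, 2B–7A, 3C–5A, 3A–5B, 3A–7A | 2A, 3C, 5B, 7A |
| $Ru$ | 2A–3A, 2A–5A, 2B–5B, 2B–7A, 2B–13A, 3A–5B | 2A, 5B, 7A, 13A |

Colour all other classes of prime order blue. Each pair contains exactly one red class, so (C1) holds.

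Among these four groups, the only element order of the form $rs^2$ with $s$ odd is $18$, in $Suz$. The cubes of these elements lie in 6B and 6C, whereas the squares of elements of order $12$ lie in 6A, 6D and 6E. So (C2) holds, and Lemma 2.2 applies.

Finally, $M_{24}$ contains $A_7$ and the other Mathieu groups, $Suz$ contains $U_4(2)$, $U_5(2)$, $J_2$ and $G_2(4)$, and $Ru$ contains ${}^2F_4(2)'$. By (E2) and Lemma 2.1, we have proved (3) ⇒ (2) ⇒ (1) in Theorem A.

## 4. Tools for finding odd holes

Call a hole *coprime* if consecutive vertices have coprime orders. We identify each subgroup of prime order with one chosen generator. Two distinct such subgroups are adjacent exactly when they commute and have different orders.

**Lemma 4.1.** *If a set of prime-order subgroups induces a triangle-free graph containing an odd cycle, then $\mathcal E(G)$ has a coprime odd hole.*

*Proof.* A shortest odd cycle in this graph has no chord and has length at least $5$. ∎

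**Lemma 4.2.** *Let $r\ne s$ be primes. Suppose that $A$ contains commuting elements $a_1,a_2$ of orders $r,s$, and an element $a$ of order prime to $rs$ commuting with neither. Suppose that $B$ contains non-commuting elements $b_1,b_2$ of orders $r,s$. Then $\mathcal E(A\times B)$ has a coprime $5$-hole.*

*Proof.* Take the cycle $(a_1,a_2,b_1,a,b_2)$. The groups $\langle a_i,b_i\rangle$ are non-cyclic, and the other three non-consecutive pairs do not commute. ∎

Let $t$ be an involution commuting with an element $c$ of odd prime order. Let $\Delta(t,c)$ be the bipartite graph whose vertices are the conjugates of $\langle t\rangle$ and $\langle c\rangle$, and whose edges are the conjugates of the pair $\{\langle t\rangle,\langle c\rangle\}$. Manna [13] used bipartite graphs on two conjugacy classes to find even holes. We find odd holes by attaching a short path of the opposite parity.

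**Lemma 4.3.**

1. *A connected component of $\Delta(t,c)$ remains connected after deleting fewer vertices than its minimum degree.*
2. *If $G$ is simple, $C_G(t)$ is maximal and $C_G(c)\not\le C_G(t)$, then $\Delta(t,c)$ and $\Delta(t,c)-t$ are connected.*

*Proof.* Each component is edge-transitive. Watkins [17] proved that the vertex connectivity of a finite connected edge-transitive graph equals its minimum degree. This gives (1).

In (2), the stabiliser of the component containing $t$ contains $\langle C_G(t),C_G(c)\rangle=G$. So $\Delta(t,c)$ is connected. The vertex $c$ has degree at least $2$ by hypothesis. So does $t$, since otherwise $\langle c\rangle$ would be normalised by both centralisers, and hence by $G$. Now apply (1). ∎

For two groups we use a hole that is not coprime.

**Lemma 4.4.** *If $G={}^3D_4(2)$ or $G_2(8)$, then $\mathcal E(G)$ has an odd hole.*

*Proof.* Both groups contain $G_0=G_2(2)$. An orthogonal pair consisting of a long and a short root gives a subgroup $L\times M$ of $G$, where $L\cong SL_2(2)$ is a long-root $SL_2$ of $G_0$, $M\cong SL_2(8)$ is a short-root $SL_2$ of $G$, and $M\cap G_0\cong SL_2(2)$ (see [18, Chapter 4]). Choose an involution $t\in L$, and choose $b\in M$ of order $9$ with $c=b^3\in G_0$.

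Long roots of $G_2$ pair with a short coroot to $0$ or $\pm3$. So $c$ is central in a long-root subgroup of type $A_2$, and
$$C_{G_0}(c)\cong SU_3(2)=3^{1+2}{:}Q_8 .$$
In particular, $c$ is central in a Sylow $3$-subgroup of $G_0'\cong SU_3(3)$, so it is a unitary transvection there. It therefore commutes with an element $a$ of order $4$ with $C_{G_0'}(a)\cong GU_2(3)$. All involutions of $C_{G_0}(c)$ are conjugate, so we may assume that $a^2=t$. Neither group $G$ has an element of order $36$ [2, 10], so $a\not\sim b$.

The subgroup $\langle c\rangle$ has four conjugates under $C_{G_0'}(a)\le C_G(t)$, and $t$ has three conjugates under $L\le C_G(b)\le C_G(c)$. These all lie in the component $\Delta$ of $\Delta(t,c)$ containing $t$, which thus has minimum degree at least $3$. By Lemma 4.3, $\Delta-\{t,c\}$ is connected. It contains a neighbour of $a$ and a neighbour of $b$.

Consider the subgraph of $\mathcal E(G)$ induced on $a$, $b$ and the vertices of $\Delta-\{t,c\}$. It is connected, and each edge joins a $2$-element to a $3$-element. A shortest path in it from $a$ to $b$ is induced and has odd length at least $3$. The element $tc$ lies in both $\langle ac\rangle$ and $\langle tb\rangle$, so it is adjacent to $a$ and $b$. It is adjacent to no subgroup of order $2$ or $3$ other than $\langle t\rangle$ and $\langle c\rangle$. Hence it closes the path to an odd hole. ∎

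Call a group *obstructed* if its enhanced power graph has a coprime odd hole, or if it contains ${}^3D_4(2)$ or $G_2(8)$. An obstructed group has imperfect enhanced power graph.

**Lemma 4.5.** *Every overgroup and every central extension of an obstructed group is obstructed.*

*Proof.* Only central extensions need an argument. The groups ${}^3D_4(2)$ and $G_2(8)$ have trivial Schur multiplier, so they lift. Given a coprime hole, lift each vertex to an element whose order has the same prime divisors. For consecutive lifts $x,y$, the commutator $[x,y]$ is central and its order divides both $|x|$ and $|y|$. Hence $x\sim y$. Non-adjacent elements have non-adjacent lifts. ∎

## 5. Every other simple group is obstructed

### 5.1. The groups $L_3^\varepsilon(q)$ with $m$ divisible by distinct primes $r,s$

Let $V$ be the natural module, and let $V=P\oplus H$ with $\dim P=1$. In the unitary case, require $H=P^\perp$. The maps acting as $\lambda^{-2}$ on $P$ and as $\lambda$ on $H$, with $\lambda^{q-\varepsilon}=1$, give a cyclic subgroup of order $m$ in $L_3^\varepsilon(q)$. Its non-identity elements are *homologies of type $(P,H)$*. An element commutes with such a homology exactly when it fixes $P$ and $H$.

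In particular, homologies of different types $(P,H)$ and $(P',H')$ commute exactly when $P\le H'$ and $P'\le H$. We construct a $5$-hole $(u,h_1,h_2,h_3,h_4)$, where $u$ is a transvection and the $h_i$ are homologies of orders $r,s,r,s$.

*Linear case.* Let $u$ fix $e_1,e_2$ and send $e_3$ to $e_3+e_1$. Take the types
$$h_1:(\langle e_2\rangle,\langle e_1,e_3\rangle),\qquad h_2,h_3:(\langle e_1\rangle,\langle e_2,e_3\rangle),\qquad h_4:(\langle e_2\rangle,\langle e_1,e_2+e_3\rangle).$$

*Unitary case.* Let $u$ have the isotropic point $C$ as its centre. Choose distinct points $P_1,P_4\ne C$ in $C^\perp$. They are non-isotropic and not orthogonal. So $P\mapsto(P+P_4)^\perp$ is a bijection from the points of $P_1^\perp$ to those of $P_4^\perp$. Each of these lines has $q+1$ isotropic points and $q^2-q>q+1$ non-isotropic points. Hence there are non-isotropic points $P_2,P_3$ with
$$P_1\perp P_2\perp P_3\perp P_4 .$$
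Neither lies in $C^\perp$, since $P_1^\perp\cap C^\perp=P_4^\perp\cap C^\perp=C$. Let $h_i$ have type $(P_i,P_i^\perp)$.

In both cases consecutive vertices commute. The element $u$ commutes with neither $h_2$ nor $h_3$, and $h_1$ does not commute with $h_4$. Also $\langle h_1\rangle\ne\langle h_3\rangle$ and $\langle h_2\rangle\ne\langle h_4\rangle$. So we have a coprime $5$-hole.

### 5.2. The groups $PSp_4(q)$ with $q\ge4$

Choose distinct primes $r,s$ dividing $q^2-1$, with $s$ odd. Let $e_1,f_1,e_2,f_2$ be a symplectic basis, and put
$$v=f_1+f_2,\qquad U=\langle e_1,f_1\rangle,\qquad W_i=\langle e_i,v\rangle\quad(i=1,2).$$
The pointwise stabiliser in $Sp_4(q)$ of a non-degenerate $2$-space is $SL_2(q)$. So we can choose $a$ with fixed space $U^\perp$, of order $r$ if $r$ is odd and of order $4$ if $r=2$. Similarly, choose $b,b_1,b_2$ of order $s$ with fixed spaces $U,W_1,W_2$.

The other eigenvalues of these four elements differ from $\pm1$. Hence each commutes with the transvection $T_w:x\mapsto x+(x,w)w$ exactly when it fixes $w$. It follows that
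$$(a,\ b,\ T_{e_1},\ b_1,\ T_v,\ b_2,\ T_{e_2})$$
is a cycle with no chord from a transvection to $a,b,b_1$ or $b_2$. The three transvections generate distinct subgroups, as do $b,b_1,b_2$.

If $a$ commuted with $b_i$, then $W_i$ would be $a$-invariant. It would then be the sum of its intersections with $U$ and $U^\perp$, and so would contain $f_1$ and $f_2$. This is false, so the cycle is a hole.

Factoring out $\{\pm1\}$ does not change commutation between elements of coprime order, and does not identify distinct subgroups of odd order. So we obtain a coprime $7$-hole in $PSp_4(q)$.

### 5.3. Individual groups

**The groups $S_8$, $L_5(3)$, $U_5(3)$ and $PSp_6(3)$.** These contain central extensions (possibly trivial) of
$$S_5\times S_3,\qquad L_3(3)\times A_4,\qquad U_3(3)\times A_4,\qquad PSp_4(3)\times A_4,$$
respectively. Each first factor has an element of order $6$, and a self-centralising element of order $5,13,7,5$ respectively. Apply Lemma 4.2 with $\{r,s\}=\{2,3\}$, and then Lemma 4.5.

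**The groups $A_9$ and $L_5(2)$.** The group $A_9$ has no element of order $30$. So Lemma 4.1 applies to the $7$-cycle
$$(12345),\ \ (678),\ \ (12)(34),\ \ (569),\ \ (12)(78),\ \ (345),\ \ (67)(89).$$
In $L_5(2)$, choose $t_{ij},c_{ij}\in GL(\langle e_i,e_j\rangle)$ of orders $2,3$, and $w\in GL(\langle e_3,e_4,e_5\rangle)$ of order $7$, each fixing the other basis vectors. There is no element of order $42$. So Lemma 4.1 applies to the $7$-cycle
$$w,\ c_{12},\ t_{34},\ c_{15},\ t_{23},\ c_{45},\ t_{12}.$$

**The groups $J_1$, $J_3$, $G_2(5)$, $G_2(7)$ and ${}^3D_4(3)$.** Each has one class of involutions, and the involution centraliser is maximal [2, 11, 12]. We find commuting elements $c,u$ of distinct odd prime orders such that:

* (i) $C_G(c)$ contains an involution $t$ outside its centre;
* (ii) $u$ commutes with some involution;
* (iii) no conjugate of $u$ commutes with both $c$ and an involution of $C_G(c)$.

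These conditions suffice. By (i) and Lemma 4.3, $\Delta(t,c)$ is connected. By (ii), $u$ has neighbours in both of its parts, so adding $u$ creates an odd cycle. By (iii), the graph induced on these vertices has no triangle. Thus Lemma 4.1 applies.

In $J_1$ and $J_3$, take $c\in3A$. Its centraliser is $C_3\times D_{10}$ or $C_3\times A_6$, respectively. Take $u$ of order $5$ in it. In both groups $|C_G(u)|=30$ and there is no element of order $30$. So (i)–(iii) hold.

For $G=G_2(5),G_2(7),{}^3D_4(3)$, put $q=5,7,3$, and let $K$ be the long-root subgroup $SU_3(5),SL_3(7),SL_3(3)$, respectively. We use the following standard facts [11, 12].

* There is an element $c$, of order $3,3,13$ respectively, with $C_G(c)=\langle c\rangle K$.
* The subgroup $K{:}2\le G_2(q)\le G$ contains an involution $\tau$ inducing the graph automorphism of $K$, with $C_K(\tau)=SO_3(q)$.
* Over an algebraic closure, the natural $7$- or $8$-dimensional module $V$ of $G$ restricts to $K$ as the sum of the natural $3$-dimensional module, its dual, and trivial modules.

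Take $u\in SO_3(q)$ of order $q$. Then (i) and (ii) hold. The element $u$ has a single Jordan block on the natural $K$-module, so $(u-1)^2\ne0$ on $V$.

Suppose a conjugate $u'$ of $u$ violates (iii). Then $u'$ lies in $K$ and commutes with an involution of $K$. It preserves the eigenspaces of that involution on the natural $K$-module, which have dimensions $1$ and $2$. Thus $(u'-1)^2=0$ on $V$, a contradiction.

**The group $McL$.** Choose commuting elements $a\in3A$ and $b\in5A$. The centraliser of $ab$ is cyclic of order $30$. Let $t$ be its involution. There is one class of involutions, and $C_G(t)=2.A_8$ is maximal, of order $40320$. The centralisers of elements of 3A, 3B and 5A have orders $29160$, $972$ and $750$. None of these divides $40320$.

It follows that $a$ and $b$ commute with involutions $t'\ne t$ and $t''\ne t$, respectively. It also follows from Lemma 4.3 that $\Delta(t,c)-t$ is connected, where $c\in3B$ commutes with $t$. A path from $t'$ to $t''$ in this graph has even length, and $t'',b,a,t'$ closes it to an odd cycle.

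A triangle on $a$, $b$ and the vertices of $\Delta(t,c)-t$ would have vertices of orders $5,3,2$. Since $5\nmid972$, these would have to be $b,a,t$. But $t$ was deleted. So Lemma 4.1 applies.

### 5.4. Completion of the proof of Theorem A

We go through the simple groups not listed in Theorem A, using Lemma 4.5 throughout. The subgroup inclusions can be found in [2] and [18, Chapters 3–5].

*Alternating groups.* Those not listed contain $A_9$.

*Classical groups.* The groups $L_3^\varepsilon(q)$ were treated in §5.1. If $q\ge4$, every other unlisted classical group contains $Sp_4(q)$ or $PSp_4(q)$. If $q\le3$, the unlisted groups are as follows.

* The groups $L_n(2)$, $L_n(3)$ and $U_n(3)$ with $n\ge5$ contain the corresponding group with $n=5$.
* The groups $PSp_{2n}(3)$ with $n\ge3$ contain $Sp_6(3)$ or $PSp_6(3)$.
* The groups $U_n(2)$ with $n\ge6$, the groups $Sp_{2n}(2)$ with $n\ge3$, and the orthogonal groups of dimension at least $7$ contain $Sp_6(2)$, and hence $S_8$.

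*The groups $G_2(q)$, $q\ge5$.* The cases $q=5,7,8$ have been treated. If $q\ge9$ is odd, choose $\varepsilon$ with $q-\varepsilon\equiv2\pmod4$. Then $m$ is twice an odd number greater than $1$, so the subgroup $SL_3^\varepsilon(q)$ is obstructed.

Let $q\ge16$ be even. Recall that $1,3,9$ are the only powers of $3$ that differ by $1$ from a power of $2$. So whichever of $q\pm1$ is divisible by $3$ has two prime divisors $r,s$. Apply Lemma 4.2 to $SL_2(q)\times SL_2(q)\le G_2(q)$, taking $a$ to be an involution.

*Other exceptional groups.* The groups ${}^3D_4(2)$ and ${}^3D_4(3)$ are obstructed. So are ${}^3D_4(4)\ge{}^3D_4(2)$ and ${}^3D_4(q)\ge G_2(q)$ for $q\ge5$. The group $F_4(q)$ contains ${}^3D_4(q)$, and each of $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, $E_8(q)$ contains $F_4(q)$. For $q\ge8$, the group ${}^2F_4(q)$ contains $Sp_4(q)$.

*Sporadic groups.* We have treated $J_1$, $J_3$ and $McL$. The ten groups
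$$HS,\ Co_1,\ Co_2,\ Co_3,\ Fi_{22},\ Fi_{23},\ Fi_{24}',\ HN,\ B,\ M$$
contain $S_8$. For the other five, use
$$He\ge Sp_4(4),\quad O'N\ge J_1,\quad Ly\ge G_2(5),\quad Th\ge{}^3D_4(2),\quad J_4\ge L_5(2).$$

Thus every unlisted simple group is obstructed. This proves (1) ⇒ (3), and Theorem A. ∎

## 6. Proof of Theorem B

Let $G$ be quasisimple, with centre $Z$ and $S=G/Z$. Bars denote images in $S$, and $Z_r$ is the Sylow $r$-subgroup of $Z$. If $S$ is not listed in Theorem A, then $G$ is obstructed by §5 and Lemma 4.5. So assume that $S$ is listed and $Z\ne1$. The Schur multipliers leave five cases.

1. $G=SL_2(q)$ with $q$ odd.
2. $S$ is one of $A_6$, $A_7$, $L_3(4)$, $L_4(3)$, $U_4(2)$, $U_4(3)$, $G_2(3)$, $Sz(8)$, $M_{12}$, $M_{22}$.
3. $G$ is the double cover of $A_8$, $J_2$, $G_2(4)$, $Suz$ or $Ru$.
4. $G=3.Suz$ or $6.Suz$.
5. $G=SL_3^\varepsilon(q)$, with $d=3$ and $m>1$ a power of a prime $r$.

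**Lemma 6.1.** *Suppose that $|Z|$ is a prime $\ell$, and that $xy$ is essential with $\bar x\in\langle\bar y\rangle$. Then $\ell\nmid|y|$, and $\langle x\rangle=Z\times C$ for a proper subgroup $C$ of $\langle y\rangle$. Moreover, $y$ commutes with a non-central element of order $\ell$.*

*Proof.* We have $x\in Z\langle y\rangle\setminus\langle y\rangle$, so the cyclic group $\langle x,y\rangle$ is $Z\times\langle y\rangle$. With (E3), this gives the first assertions. Since $N[y]\not\subseteq N[x]$, there is a cyclic subgroup $Y$ containing $y$ such that $ZY$ is not cyclic. This $Y$ contains a non-central element of order $\ell$. ∎

### Case 1

Every maximal cyclic subgroup of $SL_2(q)$ contains the unique involution, and the maximal cyclic subgroups of $L_2(q)$ meet pairwise trivially [6, §6]. So every non-central element is simplicial, and there are no essential edges.

### Case 2

Every element order of $S$ is $9$, $2^k$, or $2^ks$ with $s$ an odd prime. The group $Z_2$ is cyclic unless $S=L_3(4)$ or $Sz(8)$, and these two groups have no element of order $9$.

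Suppose first that $Z=Z_2$. If $9$ divides $|x|$, then $Z\times\langle x_3\rangle$ is the only maximal cyclic subgroup containing $x$. So each essential edge generates a group of order $2^ks$. By (E4), $\mathcal B(G)$ is bipartite.

Now suppose that $Z_3\ne1$. Then $S$ is one of $A_6$, $A_7$, $L_3(4)$, $U_4(3)$, $G_2(3)$, $M_{22}$, and $Z_3$ has exponent $3$. In these simple groups, elements of prime order at least $5$ are self-centralising, and elements of order $3$ are conjugate to their inverses.

Let $g$ be a $3$-element with $|\bar g|=3$. It is conjugate to $g^{-1}z$ for some $z\in Z_3$. As $g^3$ is central, we get $g^3=g^{-3}$, so $|g|=3$. Consequently, if $9$ divides $|x|$, then $|\bar x|=|x_3|=9$, and $Z_2\times\langle x_3\rangle$ is the only maximal cyclic subgroup containing $x$.

*Assume that $Z_2$ is cyclic.* Suppose that $xy$ is essential and that both or neither of $|x|,|y|$ are divisible by $3$. Neither is divisible by $9$, so $\langle x_3\rangle=\langle y_3\rangle$. By (E3), one order, say $|x|$, is divisible by a prime $s\ge5$. Then $N[x]$ lies in the abelian group $Z\times\langle x_s\rangle$, whose Hall $3'$-subgroup is cyclic. Hence $N[x]\subseteq N[y]$, a contradiction. So $\mathcal B(G)$ is bipartite.

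*Assume that $Z_2$ is not cyclic.* Then $S=L_3(4)$, all of whose elements have prime-power order, and $|Z_3|=3$. We show that every hole is even.

If some vertex of a hole has non-central $2$-part, choose such a vertex $x$ with $|x_2|$ maximal. Both its neighbours on the hole lie in the cyclic group $\langle x_2\rangle\times Z_3$, which is impossible. So all vertices have central $2$-part. Two of them are therefore adjacent exactly when $x_2\sim y_2$ and $x_{2'}\sim y_{2'}$.

In the graph induced on the $2$-elements, adjacent vertices have nested closed neighbourhoods. The same holds in the graph induced on the elements of odd order, since each such element outside $Z_3$ lies in a unique maximal cyclic subgroup of odd order. Write $x\le_1y$ if the closed neighbourhood of $x_2$ lies in that of $y_2$ in the first graph. Define $x\le_2y$ similarly, using odd parts and the second graph.

An edge $xy$ of the hole cannot satisfy both $x\le_1y$ and $x\le_2y$, as the other neighbour of $x$ would then be adjacent to $y$. So each edge can be oriented $x\to y$ with $x\le_1y$ and $y\le_2x$. A directed path $x\to y\to w$ would give $x\le_1w$ and $w\le_2x$, and hence a chord $xw$. Thus the orientations alternate, and the hole is even. (Compare the nilpotent case in [19].)

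### Case 3

Since $2.J_2$ and $2.G_2(4)$ are subgroups of $2.Suz$, we may assume that $S=A_8$, $Suz$ or $Ru$. In each case 2A lifts to involutions and 2B lifts to elements of order $4$. Colour $S\setminus\{1\}$ by Lemma 2.2 and the table in §3.4.

Let $Z=\langle z\rangle$. Call $z$ *special*. If $S=Suz$, also call $zc$ special whenever $|c|=3$ and $\bar c\in3B$. Colour special elements red, and give every other non-identity element the colour of its image. Let $xy$ be essential.

Suppose that $\bar x\in\langle\bar y\rangle$. By Lemma 6.1, $y$ has odd order and $\bar y$ commutes with a red involution. By (C1), $y$ has prime-power order and is blue. Also, either $x=z$, or $|y|$ is not prime. In the latter case $S=Suz$ and $|y|=9$, so $\bar y^3\in3B$ and $\langle x\rangle=\langle zy^3\rangle$. In both cases $x$ is special, and so red.

Suppose instead that neither of $\bar x,\bar y$ is a power of the other. Then their colours differ, so it suffices to show that neither $x$ nor $y$ is special. Neither equals $z$. If $x=zc$ with $\bar c\in3B$, then the cyclic group $\langle x,y\rangle$ contains $z$, so any involution in its image lies in 2B. By the table, this image must be a $3$-group. Then one of $\bar x,\bar y$ is a power of the other, a contradiction.

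Hence $\mathcal B(G)$ is bipartite.

### Case 4

The groups $3.Suz$ and $6.Suz$ contain $\langle\omega\rangle\times J_2$ and $\langle\omega\rangle\times2.J_2$ respectively, where $|\omega|=3$.

Take $g\in J_2$ of order $12$, and put $b=g^3$, $c=g^4$ and $t=g^6$. Then $C_{J_2}(t)=2^{1+4}{:}A_5$ is maximal and $C_{J_2}(c)=3.A_6$. So $\Delta(t,c)-t$ is connected by Lemma 4.3. Let $a\in C_{J_2}(t)$ have order $5$. Its centraliser is $C_5\times D_{10}$. Thus $a$ commutes with another conjugate of $t$, but with no element of order $3$ or $4$.

The graph induced on $a$, $b$ and the vertices of $\Delta(t,c)-t$ is connected, and each edge joins a $2$-element to an element of odd order. A shortest path from $a$ to $b$ is therefore induced and has odd length at least $3$. The element $\omega b^2$ is adjacent to $a$ and $b$, and to no other vertex of the path. This gives an odd hole in $\langle\omega\rangle\times J_2$.

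In $\langle\omega\rangle\times2.J_2$, lift the path as in Lemma 4.5 and close it with $\omega\tilde b^2$, where $\tilde b$ is the lift of $b$. So both graphs are imperfect.

### Case 5

*Suppose that $m=r$ is prime.* Colour $x$ red if $\bar x$ is a non-trivial $r$-element, and blue otherwise. Let $xy$ be essential. If neither image is a power of the other, then the colours differ by §3.3(a) and (b).

If $\bar x\in\langle\bar y\rangle$, then by Lemma 6.1 $y$ has order prime to $3$ and commutes with a non-central element of order $3$. Such an element has three distinct eigenvalues, and its centraliser is a torus of exponent $q-\varepsilon=3r$. So $|y|=r$, and then $x\in Z$. Again the colours differ, and $\mathcal B(G)$ is bipartite.

*Suppose that $r^2$ divides $m$.* Then $r\ne3$, since otherwise $q$ would be a power of $2$ differing by $1$ from a power of $3$ greater than $9$. Choose a basis $e_1,e_2,e_3$ of the natural module $V$, orthonormal in the unitary case. Choose scalars $\mu,\omega$ of orders $r^2,3$, and put $\lambda=\mu^r$. Define
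$$b=\operatorname{diag}(\mu^{-2}\lambda^{-1},\mu,\mu\lambda),\qquad c=\operatorname{diag}(1,\omega,\omega^2),$$
$$h_1=b^r=\operatorname{diag}(\lambda^{-2},\lambda,\lambda),\qquad h_2=\operatorname{diag}(\lambda,\lambda^{-2},\lambda).$$
Both $b$ and $c$ have distinct eigenvalues, so they commute only with diagonal matrices.

Choose transvections $u_1,u_2$ with centres spanned by $v_1\in\langle e_2,e_3\rangle$ and $v_2\in\langle e_1,e_3\rangle$, as follows. In the unitary case, take any isotropic $v_1,v_2$. In the linear case, take $v_1=e_2+e_3$, $v_2=e_1+e_3$ and
$$u_1(\xi)=\xi+(\xi_2-\xi_3)v_1,\qquad u_2(\xi)=\xi+(\xi_1-\xi_3)v_2 .$$
In both cases $u_i$ commutes with $h_i$. Also $V=\langle v_1,v_2\rangle\oplus F$, where $F$ is the common fixed space of $u_1,u_2$, and the sum is orthogonal in the unitary case. Let $h_3$ act as $\lambda$ on the first summand and as $\lambda^{-2}$ on $F$. It has order $r$ and commutes with $u_1$ and $u_2$.

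A diagonal matrix commuting with $u_1$ has equal second and third entries. One commuting with $u_2$ has equal first and third entries. In particular, $h_3$ is not diagonal. Now consider the cycle
$$(u_1,\ \omega h_1,\ b,\ c,\ h_2,\ u_2,\ h_3).$$
By these remarks, each non-consecutive pair either fails to commute or generates a group with two distinct subgroups of the same prime order. So the cycle is a $7$-hole. This completes the proof of Theorem B. ∎

## 7. Proof of Corollary C

Perfectness passes to subgroups, so Theorem B applies to each component of $G$.

Suppose that $G$ has at least three components. The product of three of them is a central extension of $S_1\times S_2\times S_3$, with the $S_i$ nonabelian simple. Every nonabelian simple group has order divisible by $3$ or $5$. So we may assume that an odd prime $s$ divides both $|S_2|$ and $|S_3|$.

Choose an involution $a_1\in S_1$ and an element $a_2\in S_2$ of order $s$. By Burnside's $p^aq^b$ theorem, each $|S_i|$ has a prime divisor outside $\{2,s\}$, and the elements of that order generate $S_i$. So for $i=1,2$ there is $y_i\in S_i$, of order prime to $2s$, that does not commute with $a_i$. The group $S_3$ contains non-commuting elements of orders $2$ and $s$. Apply Lemma 4.2 with $A=S_1\times S_2$, $a=y_1y_2$ and $B=S_3$. By Lemma 4.5, $G$ is obstructed, a contradiction.

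Finally, in $A_5\times A_5$ two commuting subgroups of different prime orders lie in different direct factors, and all element orders are squarefree. So (C1) and (C2) hold, and $\mathcal E(A_5\times A_5)$ is perfect. ∎
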